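\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pA}{\partial A}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Return times in smooth domains]{Large deviations for return times in smooth domains for axiom A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $C^\infty$ axiom A diffeomorphism of a surface and an equilibrium state, we prove the large deviation principle, on the whole range, for the successive return times into any set with piecewise $C^\infty$ boundary. For these sets this removes the dynamical assumption on the boundary made by Leplaideur and Saussol. The result is false for $C^r$ boundaries, and in dimension three it is false even for a half-space. For subshifts of finite type we show that their assumption is optimal among conditions on the size of the boundary, and we correct their statement about deviations near the average.
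\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a set of positive measure in an ergodic system with invariant probability $\mu$, and let $r_A^n$ be the $n$th positive time at which an orbit lies in $A$. By the theorems of Kac and Birkhoff, $r^n_A/n$ tends almost surely to $1/\mu(A)$. Deviations from this value are measured by the \emph{rate function}
\begin{equation}\label{eq:Phi}
\Phi_A(u)=\begin{cases}
\lim_n\frac1n\log\mu\{r_A^n\le nu\}&\text{if }0<u<1/\mu(A),\\[2pt]
\lim_n\frac1n\log\mu\{r_A^n\ge nu\}&\text{if }u>1/\mu(A),
\end{cases}
\end{equation}
where the value $-\infty$ is allowed. We say that $A$ satisfies the Large Deviation Principle (LDP) if the limit exists for all but countably many $u$. The exceptions account for the jumps of $\Phi_A$, which are also excluded in \cite{LS2}. We say that $A$ satisfies the LDP \emph{near the average} if the limit exists for all $u\neq1/\mu(A)$ close to $1/\mu(A)$.

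For equilibrium states of axiom A diffeomorphisms, Chazottes and Leplaideur \cite{CL} treated finite unions of Markov rectangles. Leplaideur and Saussol (\cite{LS1} for open sets, \cite{LS2} for Borel sets) proved the LDP when no invariant measure charges $\pA$. They also stated the LDP near the average when $\pA$ does not have full pressure. Their first hypothesis fails as soon as $\pA$ contains a periodic point. The question on the whole range was thus left open even for discs and automorphisms of $\T^2$.

We prove that on a surface no dynamical hypothesis is needed when the boundary is piecewise $C^\infty$, and that neither the smoothness nor the dimension can be relaxed. In \cite{CL,LS1,LS2} the rate function is obtained as a Legendre transform. This cannot work here, because $\Phi_A$ need not be concave. Indeed, the observation window may begin or end in the middle of a long passage near a periodic point of $\pA$, and no invariant measure describes such an incomplete passage. We compute the contribution of these passages separately.

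We also prove a converse to the first result of \cite{LS1,LS2}. It shows that their second statement needs an additional hypothesis, and we supply one which covers their applications to manifolds.

Some of our tools have a history. Treating the incomplete excursion separately is usual in renewal theory (see e.g.\ \cite{Za}). That excursions of lacunary lengths can destroy a rate function is an idea going back to Bradley and developed in \cite{OP,BS}; see the account in \cite{NT}. Rokhlin towers are a classical way to slow down ergodic averages (cf.\ \cite{Kr}), and Lemma~\ref{lem:corr} is in the spirit of \cite{Je}.

\section{Statements}

We work on an infinite, mixing, two-sided subshift of finite type $(\Sigma,\s)$. We fix a H\"older potential $\phi$, with pressure $P$ and equilibrium state $\mu$. Measures are probability measures. For an invariant measure $\nu$ we set
\[
I(\nu)=P-h_\nu(\s)-\int\phi\,d\nu\ \ge0 .
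\]
For a Borel set $A$ we write $S_n^A=\sum_{k=0}^{n-1}\one_A\circ\s^k$ and $N_{[k,l)}=S^A_{l-k}\circ\s^k$. As in \cite{LS1}, $\CD_m$ is the union of the cylinders on the coordinates $[-m,m]$ which meet both $A$ and $A^c$. These clopen sets decrease to $\pA$.

Our main result is the following.

\begin{theorem}\label{th:surf}
Let $\Lambda$ be an infinite mixing basic set of a $C^\infty$ axiom A diffeomorphism of a compact surface, and let $\mu$ be the equilibrium state of a H\"older potential on $\Lambda$. Let $V$ be a Borel set with $\mu(V)>0$, whose boundary is contained in finitely many compact embedded $C^\infty$ arcs. Then $V$ satisfies the LDP. Its rate function is given by \eqref{eq:J} and \eqref{eq:PhiJ} below, applied to the lift of $V$ by a Markov coding.
\end{theorem}

It follows from a symbolic result, for which we need some vocabulary. Let $p\in\Sigma$ be periodic, and let $\nu_p$ be the invariant measure on its orbit. A \emph{run} of $\om\in\Sigma$ along $p$ is a maximal interval of integers on which $\om_k=p_k$. Given $b\ge1$ and a period $Q$ of $p$, the \emph{type} of a finite run $[i,j]$ consists of the point $\s^ip$, the $b$ symbols of $\om$ on each side of $[i,j]$, and the class modulo $Q$ of the \emph{length} $T=j-i$. A periodic orbit has finitely many types. Each type which occurs does so with all large lengths in its class, and we only consider these types.

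We call $A$ \emph{tame} if it has the two following properties.
\begin{itemize}
\item[(T1)] Every ergodic measure which charges $\pA$ is periodic.
\item[(T2)] For each periodic orbit meeting $\pA$ one can choose $b$ and $Q$, and attach to each type $\tau$ a measurable \emph{profile} $v_\tau:[0,1]\to[0,1]$, such that on runs $[i,i+T]$ of type $\tau$
\[
N_{[i+k,i+l)}(\om)=T\int_{k/T}^{l/T}v_\tau+o(T),\qquad
\sum_{n=i}^{i+T}\one_{\pA}(\s^n\om)=o(T),
\]
uniformly in $\om$ and in $0\le k\le l\le T$.
\end{itemize}

To an invariant measure $\nu$ with $\nu(\pA)=0$, and to a type $\tau$ of runs along $p$ with $0\le s\le s'\le1$, we associate the vectors
\[
B(\nu)=\big(1,\nu(A),I(\nu)\big),\qquad
R_\tau(s,s')=\Big(s'-s,\int_s^{s'}v_\tau,\ I(\nu_p)\Big).
\]
Their coordinates are a duration, a number of visits and a cost. The whole run is paid for, although only its part $[s,s']$ is observed. Let $\CG\subset[0,\infty)^3$ be the cone of all vectors of one of the two forms
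\[
T R_\tau(s,s')\qquad\text{or}\qquad T R_\tau(s,1)+\ell B(\nu)+T'R_{\tau'}(0,s'),
\]
where $T,\ell,T'\ge0$ and any term may be absent. We set
\begin{equation}\label{eq:J}
J(a)=\inf\{c:\ (1,a,c)\in\ol\CG\},\qquad\text{with }\inf\emptyset=+\infty .
\end{equation}

\begin{theorem}\label{th:tame}
Let $A\subset\Sigma$ be a tame Borel set with $\mu(A)>0$. Then the laws of $S_n^A/n$ satisfy the large deviation upper bound for closed sets and lower bound for open sets, with rate $J$. The set $A$ satisfies the LDP, and
\begin{equation}\label{eq:PhiJ}
\Phi_A(u)=\begin{cases}-u\inf_{a\ge1/u}J(a)&\text{if }u<1/\mu(A),\\
-u\inf_{a\le1/u}J(a)&\text{if }u>1/\mu(A),\end{cases}
\end{equation}
at every continuity point of the right hand side.
\end{theorem}

If no invariant measure charges $\pA$, then (T1) and (T2) are void, and $J(a)=\min\{I(\nu):\nu(A)=a\}$ is convex. This is the first statement of \cite{LS1,LS2}. In general the runs do contribute.

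In several examples we use the automorphism $f_0=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ of $\T^2$. In orthonormal coordinates near the origin it reads $(x,y)\mapsto(-x/\lambda,\lambda y)$, where $\lambda$ is the golden mean.

\begin{example}\label{ex:jump}
Consider $f_0$ with the Lebesgue measure. Let $V$ be the part of
\[
\{x^2<|y|<x\}\cup\{|y|^{10}<|x|<|y|^9\}
\]
lying in a small disc about the origin. Then $J(\frac12)\le6\log\lambda$, whereas $J(a)=110\,a\log\lambda$ for $\frac12<a\le1$. Thus $\Phi_V$ has a finite jump at $u=2$, and it is not concave.
\end{example}

The computation is given in Section~\ref{sec:surf}. The next theorem shows that the hypotheses of Theorem~\ref{th:surf} are sharp.

\begin{theorem}\label{th:sharp}
In each of the following cases there is an open set $V$, with $\mu(\partial V)=0$, for which the limit \eqref{eq:Phi} exists for no $u\in(1,\frac43)$:
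\begin{enumerate}
\item the map is $f_0$, $\mu$ is the Lebesgue measure, and $\partial V$ is a simple closed $C^r$ curve, for any prescribed $r<\infty$;
\item the map is $f_0\times f_0$ on $\T^4$, $\mu$ is the Lebesgue measure, and $\partial V$ is a $C^\infty$ hypersurface;
\item the map is an affine horseshoe in $\R^3$, $\mu$ is a Bernoulli measure, and $V$ is a half-space.
\end{enumerate}
\end{theorem}

Tameness depends on $A$, and not only on the size of $\pA$. This is unavoidable.

\begin{theorem}\label{th:iff}
For a closed set $K\subset\Sigma$ the following are equivalent:
\begin{enumerate}
\item no invariant measure charges $K$;
\item every Borel set $A$ with $\mu(A)>0$ and $\pA\subset K$ satisfies the LDP;
\item every non-empty open set $A$ with $\pA\subset K$ satisfies the LDP near the average.
\end{enumerate}
If \textup{(1)} fails, there is a non-empty open set $A$ with $\pA\subset K$ such that the limit \eqref{eq:Phi} exists at no point of some non-empty interval $(u_0,1/\mu(A))$.
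\end{theorem}

The small pressure hypothesis of \cite{LS1,LS2} says that
\[
\gamma(A):=\inf\{I(\nu):\ \nu\text{ ergodic},\ \nu(\pA)>0\}>0 .
\]
It holds when $\pA$ is a single periodic point. By Theorem~\ref{th:iff} it therefore does not imply the LDP near the average, contrary to the second statement of the theorem in \cite{LS1,LS2}. The argument given there yields the cumulant generating function $\Psi_A$ of $(r^n_A)$ on an interval around $0$, and then $\Phi_A(u)$ for $u$ strictly between the extreme slopes of $\Psi_A$ on this interval. These values of $u$ do not surround the average if $\Psi_A$ is affine on one side of $0$. The following hypothesis excludes this.

\begin{proposition}\label{pro:near}
If $0<\mu(A)<1$, $\gamma(A)>0$ and $\sum_m\mu(\CD_m)<\infty$, then $A$ satisfies the LDP near the average, with a finite rate function.
\end{proposition}

Suppose that $A$ is the lift of a subset $V$ of a manifold, and that the $\eps$-neighborhood of $\partial V$ has measure $O(\eps^\alpha)$ for some $\alpha>0$. Then $\gamma(A)>0$ by \cite[Proposition 2.2]{LS1}. Since small balls are connected, $\CD_m$ projects into an exponentially small neighborhood of $\partial V$, so $\mu(\CD_m)$ is summable. The geometric applications in \cite{LS1,LS2} thus remain valid.

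\medskip
\textit{Outline of the proofs:} Section~\ref{sec:occ} reduces return times to occupation times. Theorem~\ref{th:tame} is proved in Section~\ref{sec:tame}, and Theorem~\ref{th:surf} in Section~\ref{sec:surf}. Section~\ref{sec:non} contains the constructions for Theorems~\ref{th:sharp} and~\ref{th:iff}. Proposition~\ref{pro:near} is proved in Section~\ref{sec:near}.

\section{Return times and occupation times}\label{sec:occ}

\subsection{Gibbs measures and empirical measures}

All words are admissible, and $[w]$ is the cylinder defined by $w$. The measure $\mu$ is mixing, non-atomic and fully supported. It has the Gibbs property \cite{Bo}:
\[
\mu[w]\asymp\exp\Big(\sum_{0\le k<|w|}\phi(\s^k\om)-|w|P\Big)\qquad\text{for }\om\in[w].
\]
Hence $\mu[ww']\asymp\mu[w]\mu[w']$, and $\mu[w]\asymp e^{-|w|I(\nu_p)}$ for the subwords of a given periodic point $p$. There are also $C,\kappa>0$ such that $e^{-C|w|}\le\mu[w]\le Ce^{-\kappa|w|}$. We fix $\ell_0$ such that any two words can be joined by at least two different words of length $\ell_0$, which we call \emph{connectors}.

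Under $\mu$, the empirical measures $\frac1n\sum_{k<n}\delta_{\s^k\om}$ satisfy the large deviation bounds in the weak topology, with rate $I$ on invariant measures and $+\infty$ elsewhere \cite{Ki,OP,Yo}. The function $I$ is lower semicontinuous and vanishes only at $\mu$. Moreover $I(\nu)$ is the average of $I$ over the ergodic components of $\nu$.

Let $\ul s_A(a)$ and $\ol s_A(a)$ be the lower and upper limits of $\frac1n\log\mu\{S_n^A\ge an\}$. The bounds just recalled give, for every Borel set $A$,
\begin{equation}\label{eq:inout}
-\inf_{\nu(\operatorname{int}A)>a}I(\nu)\ \le\ \ul s_A(a)\ \le\ \ol s_A(a)\ \le\ -\min_{\nu(\ol A)\ge a}I(\nu).
\end{equation}

Let $\rho(K)$ be the supremum of $\nu(K)$ over the invariant measures, or equivalently over the ergodic ones. For compact $K$ the map $\nu\mapsto\nu(K)$ is upper semicontinuous. Taking weak limits of maximizing measures, or of empirical measures, we obtain two standard facts:
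\begin{gather}
\rho(K_m)\to\rho(K)\quad\text{if the compact sets $K_m$ decrease to $K$},\label{eq:rho1}\\
\max S_n^K\le n\rho(K)+o(n)\quad\text{if $K$ is compact}.\label{eq:rho2}
\end{gather}

\subsection{Inversion of the time}

\begin{lemma}\label{lem:inv}
If $a'<1/u<a''$, then
\[
u\,\ul s_A(a'')\le\liminf_n\tfrac1n\log\mu\{r_A^n\le nu\}\le u\,\ul s_A(a'),
\]
and likewise with $\limsup$ and $\ol s_A$. The same bounds hold for $\{r^n_A\ge nu\}$, with $\ul s_{A^c}$, $\ol s_{A^c}$ and $a'<1-1/u<a''$.
\end{lemma}

\begin{proof}
We have $r^n_A\le nu$ if and only if $S^A_{\lfloor nu\rfloor}\circ\s\ge n$. If $|m-nu|\le u+1$ and $n$ is large, then
\[
\{S_m^A\ge a''m\}\subset\{S^A_{\lfloor nu\rfloor}\ge n\}\subset\{S_m^A\ge a'm\}.
\]
Every $n$ has such an $m$, and every $m$ has such an $n$. This proves the first assertion. For the second one, note that $r_A^n\ge nu$ if and only if $S_k^{A^c}\circ\s>k-n$, where $k=\lceil nu\rceil-1$.
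\end{proof}

\section{Existence of the rate function for tame sets}\label{sec:tame}

Here $A$ is tame, and we prove Theorem~\ref{th:tame}.

\subsection{Reduction to finitely many periodic orbits}

Let $F$ be a finite union of periodic orbits meeting $\pA$. After refining the types we may use the same $b$ and $Q$ for all of them. Let $L\ge Q$. A run $[i,j]$ along a point of $F$ is \emph{long} if $j-i\ge2L$, and its \emph{core} is then $[i+L,j-L]$.

Let $W_L$ be the clopen set of sequences which agree on $[-L,L]$ with a point of $F$. Then $\s^k\om\in W_L$ if and only if $k$ lies in a core. The other times are called \emph{free}. Two distinct runs have fewer than $Q$ times in common. Consequently each time belongs to at most two long runs, and the cores are exactly the maximal intervals of non-free times.

\begin{lemma}\label{lem:finite}
For every $\eps>0$ one can choose $F$ with $\rho(\pA\setminus F)\le\eps$.
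\end{lemma}

\begin{proof}
By (T1) it is enough to show that only finitely many periodic measures give mass larger than $\eps$ to $\pA$. Otherwise there are distinct such measures $\nu_n$ converging to some $\nu$. By (T1) and the ergodic decomposition, $\nu$-almost every point of $\pA$ is periodic. So there is $F$ with $\nu(\pA\setminus F)<\eps/2$.

By (T2) we can take $L$ such that a long run of length $T$ contains at most $\eps T/5$ visits to $\pA$. For large $n$ the orbit carrying $\nu_n$ is not in $F$, so its runs along $F$ have bounded length. Hence $\nu_n(\pA\cap W_L)\le2\eps/5$. Since $\pA\setminus W_L$ is compact, we also have $\limsup\nu_n(\pA\setminus W_L)<\eps/2$. This contradicts $\nu_n(\pA)>\eps$.
\end{proof}

Given $\eps>0$, we fix such an $F$. We then take $L$ so large that the errors in (T2) are at most $\eps T$ on all long runs. In the next subsection the constants may depend on these choices.

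\subsection{Pieces of orbits between two free times}

\begin{lemma}\label{lem:dist}
There exists $M$ with the following property. If $t\le t'$ are free for $\om$, and $\om'$ agrees with $\om$ on $[t-M,t'+M]$, then
\[
|N_{[t,t')}(\om)-N_{[t,t')}(\om')|\le6\eps(t'-t)+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rho1} there is $m$ with $\rho(\CD_m\setminus W_L)<2\eps$. Let $M=\max(m,L+b)$. The two sequences have the same cores in $[t,t']$, and the corresponding runs have the same types. On the core of a run of length $T$, their numbers of visits differ by at most $2\eps T$. These lengths add up to at most $2(t'-t+2L)$.

At a free time $k\in[t,t')$, the values $\one_A(\s^k\om)$ and $\one_A(\s^k\om')$ can differ only if $\s^k\om\in\CD_m\setminus W_L$. By \eqref{eq:rho2} this happens at most $2\eps(t'-t)+O(1)$ times.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $E$ be a non-empty set of sequences for which $t$ and $t'=t+\ell$ are free and $N_{[t,t')}=h$. Let $\CW$ be the set of their restrictions to $[t-M,t'+M]$. Then there is an invariant measure $\nu$ such that
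\[
\nu(\pA)=0,\qquad|\ell\nu(A)-h|\le6\eps\ell+O(1),\qquad\sum_{w\in\CW}\mu[w]=O\big(e^{-\ell I(\nu)}\big).
\]
\end{lemma}

\begin{proof}
Set $Z=\sum_{\CW}\mu[w]$ and $q_w=\mu[w]/Z$. Draw a bi-infinite sequence of independent words with law $(q_w)$. Join consecutive words by one of two connectors, chosen by independent fair coins. The resulting law is invariant and ergodic for $\s^{\ell'}$, where $\ell'=\ell+2M+1+\ell_0$. Let $\nu$ be the average of its first $\ell'$ shifts. Then $\nu$ is ergodic and
\[
\ell'h_\nu(\s)=\log2-\sum q_w\log q_w>0 .
\]
Thus $\nu(\pA)=0$ by (T1). The Gibbs property gives
\[
\ell'\Big(\int\phi\,d\nu-P\Big)=\sum q_w\log\mu[w]+O(1),
\]
so that $\ell'I(\nu)=-\log Z+O(1)$. Finally, $\ell'\nu(A)$ is the expected number of visits to $A$ during one word and one connector, and Lemma~\ref{lem:dist} compares this number with $h$.
\end{proof}

\subsection{The upper bound}

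Let $a\in[0,1]$ and $c_0<J(a)$. We show that, for some $\eps>0$,
\begin{equation}\label{eq:upper}
\limsup_n\tfrac1n\log\mu\{|S_n^A-an|<\eps n\}\le-c_0 .
\end{equation}
By compactness there is $\eta>0$ such that every vector of $\CG$ whose first two coordinates are $\eta$-close to $1$ and $a$ has third coordinate larger than $c_0$. Choose $\Gamma>0$ with $\kappa\Gamma>c_0$, then $\eps$ with $(2\Gamma+8)\eps<\eta$, and then $F,L,M$ as above.

The sequences having a run along $F$ of length larger than $\Gamma n$ through $0$ or $n$ form a set of measure $O(ne^{-\kappa\Gamma n})$. We discard them. We classify the remaining sequences with $|S_n^A-an|<\eps n$ according to the following data:
\begin{itemize}
\item the first and last free times $t\le t'$ in $[0,n]$, if any, and the value of $N_{[t,t')}$;
\item the positions and types of the long runs whose cores contain $0$ or $n$, if any.
\end{itemize}
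The number of classes is polynomial in $n$. Let $E$ be one of them.

Suppose first that $0<t\le t'<n$. The two runs are $[i,t+L-1]$ and $[i',j']$, with $i'=t'-L+1$. Call $T,T'$ their lengths and $\tau,\tau'$ their types. With $\nu$ given by Lemma~\ref{lem:bulk}, set
\[
(g_1,g_2,g_3)=TR_\tau\Big(\frac{-i}T,1\Big)+(t'-t)B(\nu)+T'R_{\tau'}\Big(0,\frac{n-i'}{T'}\Big)\in\CG .
\]
The two runs and the interval $[t-M,t'+M]$ overlap in $O(1)$ times. By (T2), Lemma~\ref{lem:bulk} and the Gibbs property,
\begin{equation}\label{eq:g}
g_1=n+O(1),\quad|g_2-an|\le(2\Gamma+7)\eps n+O(1),\quad\mu(E)=O(e^{-g_3}).
\end{equation}
If $t=0$ or $t'=n$, we omit the corresponding run, and \eqref{eq:g} still holds. If there is no free time, then $[0,n]$ lies in a single run $[i,i+T]$, and \eqref{eq:g} holds for the vector $TR_\tau(-i/T,(n-i)/T)$.

Since $\CG$ is a cone, \eqref{eq:g} forces $g_3>c_0n$ for large $n$. Summing over the classes proves \eqref{eq:upper}.

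\subsection{The lower bound}

We show that, for every $a$ and every $\eta>0$,
\begin{equation}\label{eq:lower}
\liminf_n\tfrac1n\log\mu\{|S_n^A-an|<\eta n\}\ge-J(a).
\end{equation}
As $\CG$ is a cone and $\eta$ is arbitrary, it suffices to obtain the bound $-c$ whenever $(1,a,c)\in\CG$. Suppose that
\[
(1,a,c)=TR_\tau(s,1)+\ell B(\nu)+T'R_{\tau'}(0,s').
\]
Choose $m$ with $\nu(\CD_m)<\eta/4$. The set $A'=A\setminus\CD_m$ is a union of cylinders on $[-m,m]$. The conditions $|\nu'(A')-\nu(A')|<\eta/4$ and $\nu'(\CD_m)<\eta/4$ define a neighborhood of $\nu$, to which we apply the lower bound for empirical measures at time $k=\lfloor\ell n\rfloor$. We obtain a family of words, placed on $[-m,k+m)$, of total measure at least $e^{-n\ell I(\nu)-o(n)}$. On each of their cylinders $|S_k^A-k\nu(A)|\le\frac34\eta k$.

Now join by connectors three words: a run of type $\tau$ and length $Tn+O(1)$, any word of this family, and a run of type $\tau'$ and length $T'n+O(1)$. Each run is taken together with its $b$ symbols on either side. Place the result so that the first run starts at time $-\lfloor sTn\rfloor$. The times $0$ and $n$ then fall, up to $O(1)$, at the relative positions $s$ and $s'$ of the two runs. By (T2), on all these cylinders
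\[
|S_n^A-an|\le\tfrac34\eta n+o(n).
\]
By the Gibbs property their total measure is at least $e^{-cn-o(n)}$. Absent terms are simply omitted. For a vector $TR_\tau(s,s')$ we use a single run. This proves \eqref{eq:lower}.

The function $J$ is lower semicontinuous and $[0,1]$ is compact. So \eqref{eq:upper} and \eqref{eq:lower} give the bounds for closed and open sets. Formula \eqref{eq:PhiJ} follows from Lemma~\ref{lem:inv}, and Theorem~\ref{th:tame} is proved.\qed

\section{Tameness in the case of a smooth boundary on a surface}\label{sec:surf}

Let $\Lambda$ be an infinite mixing basic set of a $C^1$ axiom A diffeomorphism $f$ of a surface. A Markov partition gives a H\"older, finite-to-one semi-conjugacy $\pi:\Sigma\to\Lambda$, which sends the equilibrium state of $\phi\circ\pi$ to that of $\phi$ \cite{Bo70,Bo}. For $A=\pi^{-1}V$ we have $\pA\subset\pi^{-1}\partial V$.

At each periodic point $z\in\Lambda$ we fix a chart $(x,y)$, as smooth as $f$, in which $W^s_{loc}(z)=\{y=0\}$ and $W^u_{loc}(z)=\{x=0\}$. A \emph{contact exponent} at $z$ is an accumulation value in $(0,\infty)$ of $\log|y|/\log|x|$, as $(x,y)\to0$ in $\partial V$ with $xy\ne0$.

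\begin{proposition}\label{pro:tame}
Assume that $\partial V$ is contained in finitely many compact embedded $C^1$ arcs, and that each periodic point has finitely many contact exponents. Then $\pi^{-1}V$ is tame.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:surf}]
Along a $C^\infty$ arc through $z$, the coordinates $x$ and $y$ vanish at $z$ to some orders $m_x,m_y\in\{1,2,\dots,\infty\}$, one of which is $1$. The only possible contact exponent of this arc is $m_y/m_x$. Hence Proposition~\ref{pro:tame} and Theorem~\ref{th:tame} apply.
\end{proof}

The next two subsections prove the proposition.

\subsection{Invariant measures charging an arc}

Since $\pi$ is finite-to-one, (T1) follows from the next lemma.

\begin{lemma}
An ergodic measure $\nu$ on $\Lambda$ which charges a compact embedded $C^1$ arc is periodic.
\end{lemma}

\begin{proof}
There is $\vartheta>0$ such that, at each of its points in $\Lambda$, the arc makes an angle at least $\vartheta$ with $E^s$ or with $E^u$. Let $K$ be the compact set of points where this holds for $E^s$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $\beta=\nu(K)>0$.

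Let $z,z'\in K$ satisfy $d(f^kz,f^kz')\le\delta$ for $0\le k\le n$, with $\delta$ small. By the local product structure, the distance from $z'$ to $W^s_{loc}(z)$ is exponentially small in $n$. By transversality so is $d(z,z')$. As $f^{-1}$ is Lipschitz, there is $c\in(0,1)$, independent of $\delta$, such that for $n\ge n(\delta)$
\begin{equation}\label{eq:back}
d(f^{-k}z,f^{-k}z')\le\delta\qquad\text{for }0\le k\le cn .
\end{equation}

Choose $\eta>0$ with $(1+c)(1-\eta)>1$. Choose $\delta$ so small that the closed $\delta$-neighborhood $K'$ of $K$ satisfies $\nu(K'\setminus K)<\eta\beta/2$. By the ergodic theorem there are a set $G$ of positive measure and a large $n_0$ such that, for $z\in G$ and $n\ge n_0$,
\begin{align*}
\#\{i\in[(1-\eta)n,n]:f^{-i}z\in K\}&>\eta\beta n/2,\\
\#\{i\in[0,n]:f^{-i}z\in K'\setminus K\}&<\eta\beta n/2 .
\end{align*}

Suppose that the backward orbits of $z,z'\in G$ are $\delta$-close up to some time $n\ge n_0$. If $i\le n$ and $f^{-i}z\in K$, then $f^{-i}z'\in K'$. So there is $i\in[(1-\eta)n,n]$ such that both points lie in $K$. By \eqref{eq:back}, the backward orbits are $\delta$-close up to the time $(1+c)i\ge n+1$. By induction they are $\delta$-close forever, and $z'\in W^u_\delta(z)$.

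Thus some subset of $G$ of positive measure lies in one local unstable manifold. By recurrence it contains a point $z$, generic for $(f^{-1},\nu)$, together with $f^{-q}z$ for some $q\geq1$. The distances $d(f^{-qn}z,f^{-q(n+1)}z)$ decrease exponentially, so $f^{-qn}z$ converges to a periodic point. Hence $\nu$ is periodic.
\end{proof}

\subsection{The profile of a run}

We prove (T2). Let $p\in\Sigma$ be periodic, let $Q$ be twice its period, and let $z_k=\pi\s^kp$. In the charts at $z_k$ and $z_{k+1}$ the axes are preserved, so
\begin{equation}\label{eq:chart}
f(x,y)=\big(x\,\alpha_k(x,y),\ y\,\beta_k(x,y)\big),
\end{equation}
with $\alpha_k,\beta_k$ continuous. We take the charts so small that these functions do not vanish. There is $L_0$ such that, if $\om$ has the run $[0,T]$ along $p$ and $L_0\le k\le T-L_0$, then $\pi\s^k\om$ lies in the chart at $z_k$. Let $(x_k,y_k)$ be its coordinates.

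Consider the compact set of sequences $\om$ which agree with $p$ on $[0,\infty)$ and have $\om_{-1}\ne p_{-1}$. On this set $y_{L_0}=0$. We claim that $x_{L_0}\ne0$. Otherwise $\pi\om=z_0$, and the points $\s^{nQ}\om$ would be infinitely many preimages of $z_0$.

By compactness, there is therefore $b$ such that, on runs $[0,T]$ with $T\ge b$, the number $|x_{L_0}|$ is bounded below and its sign depends only on $\om_{-b},\dots,\om_{-1}$. The same holds for $y_{T-L_0}$ at the other end of the run.

By \eqref{eq:chart}, the signs of $x_k$ and $y_k$ then depend only on the type and on $k$ modulo $Q$. Moreover $(x_k,y_k)$ is close to $0$ when $k$ and $T-k$ are large. If $-\chi_s<0<\chi_u$ are the Lyapunov exponents of $z_0$, we deduce that, uniformly,
\begin{equation}\label{eq:logs}
\log|x_k|=-\chi_sk+o(T),\qquad\log|y_k|=-\chi_u(T-k)+o(T).
\end{equation}
So, for $s=k/T$ away from $0$ and $1$, the ratio $\log|y_k|/\log|x_k|$ equals $\theta(s)+o(1)$, where $\theta(s)=\chi_u(1-s)/(\chi_ss)$.

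Let $\Theta\subset(0,\infty)$ be a compact interval containing no contact exponent at $z_k$. In each open quadrant consider the region
\[
\{|x|<\delta,\ \log|y|/\log|x|\in\Theta\}.
\]
It is connected, and for small $\delta$ it does not meet $\partial V$. Thus $\one_V$ is constant on it. The constant depends only on $z_k$, on the quadrant, and on the position of $\Theta$ relative to the contact exponents.

Only finitely many $s$ are such that $\theta(s)$ is a contact exponent at some $z_k$. Hence there are step functions $v_{\tau,r}:[0,1]\to\{0,1\}$, indexed by $r$ modulo $Q$, with the following property. For all but $o(T)$ times $k$ of a run $[0,T]$ of type $\tau$,
\[
\pi\s^k\om\notin\partial V\qquad\text{and}\qquad\one_V(\pi\s^k\om)=v_{\tau,k}(k/T).
\]
Summing over $k$ gives (T2) with $v_\tau=\frac1Q\sum_rv_{\tau,r}$. Proposition~\ref{pro:tame} is proved.\qed

\subsection{A rate function with a jump}

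We check Example~\ref{ex:jump}. Near the origin the sign of $x$ alternates. By \eqref{eq:logs}, all runs along the lifts of the origin have the profile
\[
v=\tfrac12\one_{[1/3,1/2]}+\one_{[9/10,10/11]},
\]
and $I(\nu_p)=\log\lambda$ for these lifts. The vector $6R_\tau(\frac13,\frac12)$ gives $J(\frac12)\le6\log\lambda$.

We have $\int v<\frac1{10}$. If the disc is small, every visit to $\ol V$ takes place during a very long run of this kind. So $\nu(\ol V)\le\frac14$ for every invariant measure which does not charge the origin. In particular the profiles of the other periodic orbits are at most $\frac14$. The means of $v$ over the intervals $[0,s]$ and $[s,1]$ are also at most $\frac14$.

Therefore a vector $(1,a,c)\in\CG$ with $a>\frac12$ has the form $TR_\tau(s,s')$, with profile $v$. The mean of $v$ over $[s,s']$ exceeds $\frac12$, so this interval meets $[\frac9{10},\frac{10}{11}]$ and misses $[\frac13,\frac12]$. It follows that $a\le T/110$, and equality is attained. Thus $J(a)=110\,a\log\lambda$.

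\section{Non-existence of the rate function}\label{sec:non}

By Lemma~\ref{lem:inv}, Theorem~\ref{th:sharp} will follow if in each case $\mu(V)<\frac34$ and $\ul s_V(a)<\ol s_V(1)$ for all $a\in(\frac34,1)$.

\subsection{Toral automorphisms}

Let $\Omega=\{|x|,|y|<\delta\}\subset\T^2$, with $\delta$ small. Let $V_0\subset\frac12\Omega\cap\{x<0\}$ be a convex open set whose boundary is $C^\infty$ and contains a neighborhood of the origin in $\{x=0\}$. Take integers with $n_1$ large and $n_{j+1}\ge n_j^4$, and set
\[
Y_j=(\lambda^{-11n_j},\lambda^{-10n_j}),\qquad Y_j'=[\lambda^{1-11n_j},\lambda^{-1-10n_j}].
\]

\emph{Case (1).} Let $\chi_j$ be a smooth function with values in $[0,1]$, supported in $Y_j$ and equal to $1$ on $Y'_j$, with $\|\chi_j\|_{C^r}=O(\lambda^{11rn_j})$. The function $g=\sum_j\lambda^{-11(r+1)n_j}\chi_j$ is $C^r$. Let
\[
V=\{(x,y):(x-g(y),y)\in V_0\}\subset\Omega .
\]
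The rectangle $\{|x|<\lambda^{-11(r+1)n_j},\ \lambda^{1-11n_j}\le y\le\lambda^{2-11n_j}\}$ stays in $V$ for $n_j-2$ consecutive times. Its area is at least $e^{-Cn_j}$. Hence $\ol s_V(1)>-\infty$.

In the other direction, each point of $V$ has $x<0$ or $y\in\bigcup Y_j$. The set $\Omega\cap\{x<0\}$ is disjoint from its image, so it is visited at most $(n+1)/2$ times in $n$ steps.

An orbit which is in $\Omega$ with $y\in Y_i$ remains in $\Omega$ for at least $8n_i$ steps. Before leaving, it has $y\in\bigcup Y_j$ at most $n_1+\dots+n_i\le2n_i$ times. So $\Omega\cap\{y\in Y_1\cup\dots\cup Y_j\}$ is visited at most $n/4+2n_j$ times in $n$ steps.

Take $n=n_j^2$. Then $S^V_n\le\frac34n+2n_j+1$, unless the orbit meets the strip $\Omega\cap\{0<y<\lambda^{-10n_{j+1}}\}$ before time $n$. This event has measure at most $n\lambda^{-10n^2}$. Hence $\ul s_V(a)=-\infty$ for $a>\frac34$.

\smallskip
\emph{Case (2).} Denote by $z$ the variable in the first factor, and by $(x,y)$ that in the second. Choose periodic orbits $O_j$ of $f_0$ with pairwise disjoint neighborhoods, for instance distinct orbits converging to the closure of a homoclinic orbit. Choose smooth functions $\psi_j\ge0$ with disjoint supports and $\|\psi_j\|_{C^j}\le2^{-j}\delta$, such that $\psi_j$ equals a constant $c_j>0$ near $O_j$. Take $n_j$ so large that $c_j\ge\lambda^{-n_j}$ and that $\psi_j=c_j$ on the $\lambda^{-n_j}$-neighborhood of $O_j$. The function
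\[
g(z,y)=\sum_j\psi_j(z)\,(y-\lambda^{-11n_j})(\lambda^{-10n_j}-y)
\]
is $C^\infty$. Let $V=\{(z,x,y):(x-g(z,y),y)\in V_0\}$.

Since $g>0$ implies $y\in\bigcup Y_j$, the upper bound of case (1) is unchanged. If $d(z,O_j)<\lambda^{-n_j}$ and $y\in Y_j'$, then $g>\lambda^{-23n_j}$. So the points with $d(z,O_j)<\lambda^{-2n_j}$, $|x|<\lambda^{-23n_j}$ and $\lambda^{1-11n_j}\le y\le\lambda^{2-11n_j}$ stay in $V$ for $n_j-2$ consecutive times. Again $\ol s_V(1)>-\infty$.

\subsection{A half-space in dimension three}

For case (3), we arrange that the strong stable manifold of a fixed point contains a point with an irregular past. Choose $(e_i)_{i\ge1}\in\{1,2\}^{\mathbb N}$ in which the symbol $1$ has lower frequency $0$ and upper frequency $1$. Let $\xi=-\sum_ie_i(-1/10)^{i-1}$, and
\begin{align*}
F_s(x,x')&=\big(-s-x/10,\ x'/100\big)\qquad(s=0,1,2),\\
F_3(x,x')&=\big((\xi-x)/10,\ 10^{-4}+x'/100\big).
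\end{align*}
These maps send $X=[-3,3]\times[-2\cdot10^{-4},2\cdot10^{-4}]$ onto disjoint rectangles in its interior. Take four disjoint closed intervals $\Delta_s\subset(0,1)$. Let $f$ act on $X\times\Delta_s$ as the product of $F_s$ and the decreasing affine bijection $\Delta_s\to[0,1]$. This is a horseshoe. We code it by the full shift on $\{0,1,2,3\}$, in such a way that the stable coordinates of an orbit satisfy $(x_k,x'_k)=F_{\om_k}(x_{k-1},x'_{k-1})$.

Let $\mu$ be the Bernoulli measure with weights $(p_0,p_1,p_2,p_3)=(\frac14,\frac14,\frac1{64},\frac{31}{64})$, and let
\[
V=\{x+x'>0\}.
\]
Once the positions of the symbols $0$ and $3$ are given, $x_0+x_0'$ is an injective function of the other symbols of the past. Hence $\mu(\partial V)=0$.

We always have $|x_k|<2.3$ and $0\le x'_k<2\cdot10^{-4}$. Moreover $|x_k+\om_k|<0.23$ if $\om_k\in\{1,2\}$, and $|x_k|<0.46$ if $\om_k\in\{0,3\}$. In particular $\xi<-0.77$. Two facts follow.
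\begin{itemize}
\item[(a)] The time $k$ is not a visit to $V$ if $\om_k\in\{1,2\}$, or if $\om_{k-1}\om_k$ is $03$ or $33$.
\item[(b)] If $l\le\infty$ is maximal such that $\om_{k-i}=e_i$ for $1\le i\le l$, then $0.3\cdot10^{-l}\le|x_{k-1}-\xi|\le5\cdot10^{-l}$.
\end{itemize}

Set $m_j=p_0^{\,j}\,p_{e_1}\cdots p_{e_j}$. The upper and lower limits of $\frac1j\log m_j$ are $-\log16$ and $-2\log16$.

Suppose that $\om_0=3$, that $\om_1=\dots=\om_{n-1}=0$, and that $\om_{-i}=e_i$ for $1\le i\le n+4$. By (b), $|x_k|<x_k'$ for $0\le k<n$, so $S_n^V=n$. Hence $\ol s_V(1)\ge-\log16$.

Conversely, let $[k,k+j)$ be a maximal block of consecutive visits, with $j\ge2$. Almost surely all blocks are finite. By (a), $\om_{k+1}=\dots=\om_{k+j-1}=0$. The last two visits give $|x|<x'$ at time $k+j-2$. Going backwards through a symbol $0$ divides $|x|/x'$ by $10$. Thus $|x_k|<10^{2-j}x'_k$, and $\om_k\ne0$ by maximality of the block. So $\om_k=3$ and $|x_{k-1}-\xi|<0.2\cdot10^{-j}$. By (b), $\om_{k-i}=e_i$ for $1\le i\le j$.

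Such a block therefore has probability $O(m_j)$ at a given position. Moreover every block of $j\ge1$ visits is immediately preceded by $j$ non-visits. It follows that $\mu(V)\le\frac12$, and that $S^V_n\le(n+j)/2$, where $j$ is the length of the first block meeting $[0,n)$. For $a\in(\frac34,1)$ we get
\[
\mu\{S_n^V\ge an\}\le C\sum_{j\ge(2a-1)n}(n+j)m_j\le C'n\,m_{\lceil(2a-1)n\rceil}.
\]
Hence $\ul s_V(a)\le-2(2a-1)\log16<-\log16$. This completes the proof of Theorem~\ref{th:sharp}.\qed

\subsection{Boundaries charged by an invariant measure}

We prove Theorem~\ref{th:iff}. If (1) holds, Theorem~\ref{th:tame} applies with $J$ convex. The right hand side of \eqref{eq:PhiJ} then has at most one discontinuity on each side of the average. This gives (2) and (3), as in \cite{LS2}.

Assume now that $\beta=\nu(K)>0$ for some invariant measure $\nu$. We construct a non-empty open set $A$ with $\pA\subset K$ and
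\begin{equation}\label{eq:goal}
\mu(A)\le\beta/4,\qquad\ol s_A(\beta/2)>-\infty,\qquad\ul s_A(a)=-\infty\ \text{ for all }a>\mu(A).
\end{equation}
By Lemma~\ref{lem:inv}, the limit \eqref{eq:Phi} then fails to exist on $(2/\beta,1/\mu(A))$, which proves the theorem. The set $A$ is made of thin towers, which create deviations at sparse times, and of corrections, which make $\mu$ maximize the measure of $A$.

We first reserve room for the corrections. Fix $z\in K$ and $j_0>8/\beta$. We choose disjoint non-empty clopen sets $E_j$, $j\ge j_0$, with $E_j$ within distance $1/j$ of $z$, such that
\[
z\notin\s^kE_j\quad(|k|\le j),\qquad\s^kE_i\cap E_j=\emptyset\quad(i\le j,\ 0<|k|\le i).
\]
This is done by induction: $E_j$ is a small cylinder about a non-periodic point which is close to $z$ and not on its orbit. Two visits to $E_{\ge j}=\bigcup_{i\ge j}E_i$ are more than $j$ steps apart, so
\begin{equation}\label{eq:sparse}
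S_n^{E_{\ge j}}\le n/j+1 .
\end{equation}

\begin{lemma}\label{lem:tower}
There is a constant $C$ with the following property. For every clopen set $U\supset K$, every $\eps>0$ and all large $n$, there is a clopen set $G\subset U\setminus E_{\ge j_0}$ with $\rho(G)\le\eps$ and $\mu\{S_n^G\ge\beta n/2\}\ge e^{-Cn}$.
\end{lemma}

\begin{proof}
Since $\nu(U)\ge\beta$, the set $\{S_n^U\ge\beta n\}$ is non-empty. It is a union of cylinders of length $n+O(1)$. For large $n$ its measure is thus at least $e^{-C_1n}$, with $C_1$ independent of $U$.

Let $q=\lceil n/\eps\rceil$. By Rokhlin's lemma there is a set $Z$ with $\mu(Z)>1/(2q)$ whose first $q$ iterates are disjoint. We may take $Z$ compact by regularity, and then clopen by enlarging it slightly. By mixing, for some $k$ the set $Y=\{S_n^U\ge\beta n\}\cap\s^{-k}Z$ has measure larger than $e^{-C_1n}/(2q)$. This remains true after removing from $Y$ small cylinders about the points $\s^{-i}z$, $0\le i<n$.

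The clopen set $U\cap\bigcup_{0\le i<n}\s^iY$ does not contain $z$, so it meets only finitely many $E_j$. Let $G$ be this set with the $E_j$ removed. Then $\rho(G)\le n/q\le\eps$. By \eqref{eq:sparse}, on $Y$ we have $S_n^G\ge\beta n-n/j_0-1\ge\beta n/2$.
\end{proof}

For a clopen set $B$ let $\Delta(B)=\rho(B)-\mu(B)\ge0$.

\begin{lemma}\label{lem:corr}
Let $B$ and $E$ be disjoint clopen sets with $\Delta(B)<\mu(E)$. For every $\eps>0$ there is a clopen set $H\subset E$ with $\Delta(B\cup H)<\eps$.
\end{lemma}

\begin{proof}
Take a compact set $H_0\subset E$ of $\mu$-generic points with $\mu(H_0)>\Delta(B)$. No other ergodic measure charges $H_0$, so $\rho(B\cup H_0)=\mu(B\cup H_0)$. By \eqref{eq:rho1}, any small enough clopen neighborhood $H$ of $H_0$ is suitable.
\end{proof}

We start from $A_{j_0-1}=\emptyset$. Suppose that $A_{j-1}$ is clopen, disjoint from $E_{\ge j}$, and satisfies $\Delta(A_{j-1})<\mu(E_j)/2$. We make three choices, in this order.
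\begin{itemize}
\item By \eqref{eq:rho2}, take $m_j$, larger than the previous ones, with $\max S_{m_j}^{A_{j-1}}\le m_j(\rho(A_{j-1})+1/j)$.
\item Take $G_j$ from Lemma~\ref{lem:tower}, with $n\ge j$, with $U$ within distance $1/j$ of $K$, and with $\eps=\min\{\mu(E_j)/2,\ 2^{-j}\beta e^{-m_j^2}/8\}$. Then $\Delta(A_{j-1}\cup G_j)<\mu(E_j)$.
\item Take $H_j\subset E_j$ from Lemma~\ref{lem:corr}, such that $A_j=A_{j-1}\cup G_j\cup H_j$ satisfies $\Delta(A_j)<\mu(E_{j+1})/2$.
\end{itemize}

The set $A=\bigcup A_j$ is open. The clopen sets $G_j\cup H_j$ accumulate only on $K$, so $\pA\subset K$. We have $\mu(A)\le1/j_0+\beta/8\le\beta/4$, and $\ol s_A(\beta/2)\ge-C$ by Lemma~\ref{lem:tower}.

Finally, $A\subset A_{j-1}\cup E_{\ge j}\cup\bigcup_{i\ge j}G_i$ and $\rho(A_{j-1})\le\mu(A)+\mu(E_j)$. The orbits which meet $\bigcup_{i\ge j}G_i$ before time $m_j$ have measure at most $m_je^{-m_j^2}$. On the other orbits \eqref{eq:sparse} gives
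\[
S^A_{m_j}\le m_j\big(\mu(A)+\mu(E_j)+2/j\big)+1=m_j\big(\mu(A)+o(1)\big).
\]
This proves \eqref{eq:goal} and Theorem~\ref{th:iff}.\qed

\section{Deviations near the average in the case of a small pressure boundary}\label{sec:near}

We prove Proposition~\ref{pro:near}. Its hypotheses are the same for $A$ and $A^c$, and they imply $\mu(\pA)=0$. The function
\[
J^+(a)=\min\{I(\nu):\nu(\ol A)\ge a\}
\]
is convex and non-decreasing, and it vanishes at $\mu(A)$. By Lemma~\ref{lem:inv} it suffices to show that, on some interval $(\mu(A),a_1)$, it is finite and $\ul s_A=\ol s_A=-J^+$.

\subsection{The slope at the average}

\begin{lemma}\label{lem:slope}
The right derivative of $J^+$ at $\mu(A)$ is zero.
\end{lemma}

\begin{proof}
Otherwise there is $t>0$ such that $J^+(a)\ge t(a-\mu(A))$ for all $a$. Cutting $[0,1]$ into small intervals and using \eqref{eq:inout}, we get
\[
\limsup_n\frac1n\log\int e^{tS_n^A}\,d\mu\le t\mu(A).
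\]
Let $S_n^-(\om)$ be the minimum of $S_n^A$ on $[\om_0\dots\om_{n-1}]$, and let $Z_n=\int e^{tS_n^-}d\mu$. Joining $k$ words of length $n$ by connectors gives
\[
\int e^{tS^A_{k(n+\ell_0)}}\,d\mu\ge(Z_n/C)^k .
\]
Letting $k\to\infty$, we find that $Z_ne^{-tn\mu(A)}$ is bounded. So the positive part of $S_n^--n\mu(A)$ is bounded in $L^1$.

The function $\one_A\circ\s^k$ is constant on $[\om_0\dots\om_{n-1}]$ unless $\s^k\om\in\CD_{\min(k,n-1-k)}$. Hence
\[
\int(S_n^A-S_n^-)\,d\mu\le2\sum_m\mu(\CD_m)<\infty .
\]
Since $S_n^A-n\mu(A)$ has mean zero, it is therefore bounded in $L^1$.

A real function whose Birkhoff sums have tight distributions is a measurable coboundary \cite{MS}. So $\one_A-\mu(A)=g\circ\s-g$ for some measurable $g$. Then $e^{2\pi ig}$ is an eigenfunction with eigenvalue $e^{-2\pi i\mu(A)}\ne1$, which contradicts mixing.
\end{proof}

\subsection{The minimizing measures avoid the boundary}

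By Lemma~\ref{lem:slope} and convexity, there is $a_1>\mu(A)$ with the following property. At each $a\in(\mu(A),a_1)$, the function $J^+$ is finite and has a supporting line of slope $t\ge0$ with $J^+(a)+t<\gamma(A)$. For every invariant measure $\nu$,
\[
I(\nu)\ge J^+(\nu(\ol A))\ge J^+(a)+t\big(\nu(\ol A)-a\big).
\]
If $\nu$ realizes the minimum $J^+(a)$, the two extreme terms are equal. They are then equal for almost every ergodic component of $\nu$. These components satisfy $I\le J^+(a)+t<\gamma(A)$, so they do not charge $\pA$. Hence $\nu(\operatorname{int}A)\ge a$.

By \eqref{eq:inout}, $\ul s_A(a')\ge-J^+(a)$ for every $a'<a$. Since $J^+$ is continuous on $(\mu(A),a_1)$, we obtain $\ul s_A=\ol s_A=-J^+$ there. This proves Proposition~\ref{pro:near}.\qed

\begin{remark}
Let $A$ be the set of Theorem~\ref{th:iff} when $K$ is a periodic point. Since $\mu(\pA)=0$, the deviations of $S_n^A/n$ are exponentially rare by \eqref{eq:inout}. They have no rate function, even locally. By the eigenvalue argument above, $\one_A-\mu(A)$ is not a coboundary. Transported to $(\T^2,f_0)$ by the coding, this is a bounded observable of the kind asked for in \cite[Section 5, question (3)]{NT}.
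\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo70} R. Bowen, \emph{Markov partitions and minimal sets for Axiom A diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 907--918.

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BS} W. Bryc and W. Smolenski, \emph{On the convergence of averages of mixing sequences}, J. Theoret. Probab. \textbf{6} (1993), 473--483.

\bibitem{CL} J.-R. Chazottes and R. Leplaideur, \emph{Fluctuations of the $N$th return time for Axiom A diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 399--411.

\bibitem{Je} O. Jenkinson, \emph{Every ergodic measure is uniquely maximizing}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 383--392.

\bibitem{Ki} Y. Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc. \textbf{321} (1990), 505--524.

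\bibitem{Kr} U. Krengel, \emph{On the speed of convergence in the ergodic theorem}, Monatsh. Math. \textbf{86} (1978), 3--6.

\bibitem{LS1} R. Leplaideur and B. Saussol, \emph{Large deviation for return times in open sets for axiom A diffeomorphisms}, arXiv:0709.0238.

\bibitem{LS2} R. Leplaideur and B. Saussol, \emph{Large deviations for return times in non-rectangle sets for axiom A diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{22} (2008), 327--344; arXiv:0712.0527.

\bibitem{MS} C. C. Moore and K. Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. (3) \textbf{40} (1980), 443--475.

\bibitem{NT} M. Nicol and A. T\"or\"ok, \emph{A note on large deviations for unbounded observables}, arXiv:1904.02227.

\bibitem{OP} S. Orey and S. Pelikan, \emph{Large deviation principles for stationary processes}, Ann. Probab. \textbf{16} (1988), 1481--1495.

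\bibitem{Yo} L.-S. Young, \emph{Some large deviation results for dynamical systems}, Trans. Amer. Math. Soc. \textbf{318} (1990), 525--543.

\bibitem{Za} M. Zamparo, \emph{Large deviations in discrete-time renewal theory}, arXiv:1903.03527.

\end{thebibliography}

\end{document}
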